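\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[prop]{Example}

\title{On Untwisting Cotriangular Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In [EG2, Theorem 3.3], Etingof and Gelaki determined which cotriangular Hopf
algebras are twists of commutative ones. This extended their theorem on the
semisimple case [EG1, Theorem 2.1] to arbitrary dimension. Their result,
stated precisely in Section 3, is the following.

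\medskip\noindent
{\bf Theorem} Let $A$ be a cotriangular Hopf algebra with antipode $S$. Then
$A$ is a Hopf $2$-cocycle twist of the function algebra of a pro-algebraic
group, up to a change of signs in the R-form, if and only if
$\tr(S^2|_C)=\dim(C)$ for all finite-dimensional subcoalgebras $C\subset A$.
\medskip

The difficult direction is ``if''. After adjusting signs, the proof in [EG2]
uses Deligne's theorem [De1, Theorem 7.1] and Tannakian reconstruction to
identify the category of $A$-comodules with the representation category of a
group. It then converts this equivalence into a cocycle by Morita theory and
a limit argument. When the category is not finitely generated, obtaining a
group over the ground field itself takes a further theorem of Deligne, whose
proof is written out in [C]. The later treatments known to us, such as [G]
and [EG3], also rest on Deligne's theorem or on its super version [De2].

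In this paper we give a proof that uses none of these results. We write the
cocycle down. Let $\gamma$ be the inclusion of the regular comodule $A$ into
its braided symmetric algebra. By Cramer's rule, $\gamma$ becomes convolution
invertible once certain determinants are inverted, and the equation
$$
\gamma(ab)=\sum F(a_1,b_1)\gamma(a_2)\gamma(b_2)
$$
then defines a cocycle $F$ which trivializes the R-form. The values of $F$
lie in a commutative algebra, and it remains to replace them by scalars. For
finite-dimensional $A$ this is the Nullstellensatz, and in general it is a
short argument with orbits. The group appears only at the end, as the spectrum
of the commutative Hopf algebra $A^F$.

Several ingredients are borrowed. The trace computation in Subsection 4.1,
and with it the ``only if'' direction, comes from [EG2]; we shorten the rest
of the sign adjustment by lifting an idempotent. Trivializing objects over a
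commutative algebra, with the help of traces of permutations, is Deligne's
idea [De1, \S7]. Determinants are used for this purpose in the semisimple
setting in [Mu], following [DR] and [Bi]. See also [CWZ] for determinants in
the Hopf algebra setting, and [Br, \S4.9] for Cramer's rule in tensor
categories. Localizing the ordinary symmetric algebra of a coalgebra goes back
to [T], and is used in [AK] to construct the generic cocycle cohomologous to a
given one. The passage from $\gamma$ to $F$ is that of cleft extensions [DT].
The last step is a counterpart of the result in [C] mentioned above; for the
case of torsors see [W].

Sections 2 and 3 fix notation and state the theorem, and Section 4 contains
the proof. The ground field $k$ is always algebraically closed of
characteristic $0$, and comodules are right comodules.

\section{Hopf $2$-cocycles and R-forms}

Let $A$ be a Hopf algebra with multiplication $m$, counit $\eps$ and antipode
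$S$. We use Sweedler's notation, and write $*$ for convolution and $I$ for the
identity map. For a linear map $F$ defined on $A\ot A$, put
$F_{21}(a,b)=F(b,a)$ and
$$
F_{12}=F\ot\eps,\quad F_{23}=\eps\ot F,\quad
F_{12,3}=F\circ(m\ot I),\quad F_{1,23}=F\circ(I\ot m).
$$
For a linear map $g$ from $A$ to an algebra, put $g^{(2)}(a,b)=g(a)g(b)$ and
$g^{(3)}(a,b,c)=g(a)g(b)g(c)$. These maps are convolution invertible if $g$ is.

Let $L$ be a commutative $k$-algebra. An $L$-valued {\em Hopf $2$-cocycle} is
a convolution invertible map $F:A\ot A\to L$ such that
\begin{equation}\label{coc}
F_{12,3}*F_{12}=F_{1,23}*F_{23},\qquad F(a,1)=F(1,a)=\eps(a).
\end{equation}
It is immediate from (\ref{coc}) that for two such cocycles $F,F'$, the map
$F'^{-1}*m*F$ is an associative product on $L\ot A$ with unit $1$. The form
$q_F(a)=\sum F^{-1}(a_1,S(a_2))$ is convolution invertible, with inverse
$a\mapsto\sum F(S(a_1),a_2)$ (see [Do]). The group $U(L)$ of convolution
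invertible maps $g:A\to L$ with $g(1)=1$ acts on cocycles by {\em gauge
transformations}
$$
g\cdot F=(g\circ m)*F*(g^{(2)})^{-1}.
$$

When $L=k$, the coalgebra $A$ with product $F^{-1}*m*F$ and antipode
$q_F*S*q_F^{-1}$ is a Hopf algebra $A^F$ [Do]. The form $F^{-1}$ is a Hopf
$2$-cocycle for $A^F$, and twisting by it gives back $A$.

Now let $(A,R)$ be cotriangular (see [K, VIII.5]). In particular,
\begin{equation}\label{rm}
R*m=m_{21}*R,
\end{equation}
and $\beta(v\ot w)=\sum w_0\ot v_0\,R(v_1,w_1)$ is a symmetric braiding on the
category of $A$-comodules. Symmetric groups will always act on tensor powers
of comodules through $\beta$. We write $\dim_R(V)$ for the categorical
dimension of a finite-dimensional comodule $V$. It is additive and
multiplicative, and $\dim_R(V^*)=\dim_R(V)$. The twist $A^F$ is cotriangular
with R-form $F_{21}^{-1}*R*F$. The identity functor, with the tensor structure
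given by $F$, is a symmetric equivalence between the two comodule categories,
so twisting preserves categorical dimensions.

Finally, the Drinfeld element $u(a)=\sum R(a_2,S(a_1))$ is a grouplike element
of $A^*$, that is, a character of $A$. It satisfies
\begin{equation}\label{u}
S^2=u*I*u^{-1},\qquad \dim_R(V)=\tr(u|_V)=\tr(u^{-1}|_V),
\end{equation}
the last trace being $\dim_R(V^*)$.

\section{The Main Theorem}

Let $c\in A^*$ be a central grouplike element with $c^2=\eps$. Its eigenspaces
split every comodule into an even and an odd subcomodule. Put
$$
R_c=\tfrac12(\eps\ot\eps+\eps\ot c+c\ot\eps-c\ot c).
$$
This is a central involution in $(A\ot A)^*$, and $R*R_c$ is again a
cotriangular structure. Its braiding is $-\beta$ on a product of two odd
comodules, and $\beta$ when one of the factors is even.

\begin{Definition}[{[EG2]}]
The Hopf algebra $A$ is called {\em pseudoinvolutive} if every
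finite-dimensional subcoalgebra $C\subset A$ satisfies $\tr(S^2|_C)=\dim(C)$.
\end{Definition}

\begin{Theorem}[{[EG2, Theorem 3.3]}]\label{main}
For a cotriangular Hopf algebra $(A,R)$ over $k$, of any dimension, the
following are equivalent:

\noindent (i) $A$ is pseudoinvolutive.

\noindent (ii) There are a pro-algebraic group $G$, a Hopf $2$-cocycle $J$ for
$\cO(G)$, and a central grouplike element $c\in\cO(G)^*$ of order $\le2$, such
that
$$
(A,R)\cong(\cO(G)^J,\;J_{21}^{-1}*R_c*J)
$$
as cotriangular Hopf algebras.
\end{Theorem}

Here a pro-algebraic group is an affine group scheme over $k$, that is, the
spectrum of a commutative Hopf algebra.

\section{The Proof of Theorem \ref{main}}

\subsection{Adjusting the Signs}

\begin{prop}\label{signs}
(a) If $\dim_R(V)=\dim(V)$ for all finite-dimensional comodules $V$, then $A$
is pseudoinvolutive.

\noindent (b) If $A$ is pseudoinvolutive, then there is a central grouplike
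element $c\in A^*$ with $c^2=\eps$ such that $\dim_{R*R_c}(V)=\dim(V)$ for all
such $V$.
\end{prop}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra and $E=C^*$. The composition
factors of the $E$-bimodule $E$ have the form $\Hom_k(N_i,M_i)$, where
$M_i,N_i$ are simple $C$-comodules. By (\ref{u}), the transpose of $S^2|_C$ is
conjugation by $u$, so
\begin{equation}\label{trace}
\tr(S^2|_C)=\sum_i\dim_R(M_i)\dim_R(N_i),\qquad
\dim(C)=\sum_i\dim(M_i)\dim(N_i).
\end{equation}
This proves (a).

Suppose that $A$ is pseudoinvolutive. Taking $C$ simple in (\ref{trace}), we
get $\dim_R(M)=\pm\dim(M)$ for every simple comodule $M$. Call this sign the
sign of $M$. For arbitrary $C$, (\ref{trace}) now forces $M_i$ and $N_i$ to
have the same sign for each $i$.

By lifting from $E/\mathrm{rad}(E)$, choose an idempotent $e\in E$ which acts
by $1$ on the positive simple modules and by $0$ on the negative ones. The
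operators $x\mapsto ex(1-e)$ and $x\mapsto(1-e)xe$ on $E$ are idempotent and
vanish on all composition factors, so they are zero. Hence $e$ is central. A
central idempotent is determined by its class modulo the radical, so the
elements $2e-1$ are compatible as $C$ varies. They define a central element
$c\in A^*$ with $c^2=\eps$, and by additivity $\tr(c|_V)=\dim_R(V)$ for all
$V$.

If $c$ acts on $V$ and $W$ by signs $s$ and $t$, then
$\tr(c|_{V\ot W})=st\dim(V\ot W)$, so the involution $c$ acts on $V\ot W$ by
$st$. Thus $c$ is grouplike. Passing to $R*R_c$ reverses the sign of the
categorical dimension of the odd comodules only, which proves (b).
\end{proof}

\subsection{Reduction to the Existence of a Cocycle}

Say that a Hopf $2$-cocycle $F$, with values in any commutative algebra,
{\em trivializes} $R$ if $R*F=F_{21}$. The next three subsections prove the
following statement.

\begin{prop}\label{key}
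If $\dim_R(V)=\dim(V)$ for all finite-dimensional comodules $V$, then $R$ is
trivialized by a $k$-valued Hopf $2$-cocycle.
\end{prop}

Let us deduce Theorem \ref{main} from it.

$(i)\Rightarrow(ii)$. Take $c$ as in Proposition \ref{signs}(b), and a cocycle
$F$ trivializing $R*R_c$. The twist of $(A,R*R_c)$ by $F$ has R-form
$\eps\ot\eps$, so $A^F$ is commutative by (\ref{rm}). Write $A^F=\cO(G)$ and
$J=F^{-1}$. Then $A=\cO(G)^J$ and $R*R_c=J_{21}^{-1}*J$, that is,
$R=J_{21}^{-1}*R_c*J$. Since $c$ is central, $F^{-1}*(c\ot c)*F=c\ot c$, so
$c$ is also grouplike for $\cO(G)$.

$(ii)\Rightarrow(i)$. Condition (i) does not involve $R$, so we may equip
$\cO(G)^J$ with the R-form $J_{21}^{-1}*J$. The categorical dimensions are then
those of representations of $G$, and Proposition \ref{signs}(a) applies. \qed

\subsection{Inverting Determinants}

From here on we assume that $\dim_R=\dim$. Call a comodule algebra
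{\em $R$-commutative} if its multiplication is unchanged by composition with
$\beta$. The coinvariant elements of such an algebra are central.

\begin{prop}\label{frame}
There exist a nonzero $R$-commutative comodule algebra $B$ and a convolution
invertible comodule map $\gamma:A\to B$.
\end{prop}

The algebra $B$ will be a localization of a symmetric algebra. For a comodule
$M$, let $\Sym(M)=\bigoplus_{r\ge0}(M^{\ot r})_{S_r}$ be the free
$R$-commutative algebra on $M$. If $M_1\oplus\dots\oplus M_l\subset M$, then
multiplication gives an embedding
\begin{equation}\label{sym}
\Sym(M_1)\ot\cdots\ot\Sym(M_l)=\Sym(M_1\oplus\dots\oplus M_l)
\hookrightarrow\Sym(M),
\end{equation}
since taking $S_r$-coinvariants is exact in characteristic $0$. Let
$P=\Sym(A)$, where $A$ is the regular comodule, and let $\gamma:A\to P$ be the
inclusion.

Fix a simple comodule $V$ with basis $v_1,\dots,v_n$ and coaction
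$v_j\mapsto\sum_i v_i\ot t_{ij}$. The $t_{ij}$ form a basis of a simple
subcoalgebra $A_V$. Put $x_{ij}=\gamma(t_{ij})$. Convolution inverting $\gamma$
on $A_V$ means inverting the matrix $x=(x_{ij})$. The rows of $x$ are comodule
maps
$$
f_i:V\to P,\qquad f_i(v_j)=x_{ij},
$$
and they identify $V^{\oplus n}$ with $\gamma(A_V)$.

A permutation with $l$ cycles has categorical trace $\dim_R(V)^l=n^l$ on
$V^{\ot N}$, because each cycle closes up to one loop. Therefore
\begin{equation}\label{perm}
\mbox{the categorical trace of $a\in\Q[S_N]$ on $V^{\ot N}$ is its trace on
$(\Q^n)^{\ot N}$.}
\end{equation}
Apply this to the antisymmetrizers and use $\dim_R=\dim$. We find that
$\Lambda^{n+1}V=0$, and that $\Lambda^nV\subset V^{\ot n}$ is spanned by a
single vector $w\neq0$.

Given comodule maps $h_1,\dots,h_N$ from $V$ to an $R$-commutative algebra,
write $h_1\cdots h_N$ for $h_1\ot\dots\ot h_N$ followed by multiplication. By
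$R$-commutativity and naturality of $\beta$, exchanging $h_i$ and $h_{i+1}$
amounts to precomposing with the transposition $(i,i+1)$. Hence
$$
D(h_1,\dots,h_n):=(h_1\cdots h_n)(w)
$$
is alternating in the $h_i$. Define the {\em determinant} of $x$ to be
$d=d_V:=D(f_1,\dots,f_n)\in P$. Its span is a subcomodule, being the image of
$\Lambda^nV$.

\begin{lemma}\label{nonnil}
The element $d$ is not nilpotent.
\end{lemma}

\begin{proof}
Arrange the factors of $(V^{\ot n})^{\ot r}$ in $n$ rows and $r$ columns, one
column for each $V^{\ot n}$. Let $p,q\in\Q[S_{nr}]$ be the idempotents which
symmetrize the rows and antisymmetrize the columns, respectively. The image of
$q$ is spanned by $w^{\ot r}$. The element $d^r$ is the value on $w^{\ot r}$ of
the map which applies $f_i$ throughout the $i$-th row and multiplies. By
(\ref{sym}), this map is the projection onto $(\Sym^rV)^{\ot n}$, taken row by
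row, followed by an embedding. So it has the same kernel as $p$, and we must
show that $pq\ne0$ on $V^{\ot nr}$.

By (\ref{perm}), it suffices to show that $\tr(pq)\ne0$ on $(\Q^n)^{\ot nr}$.
There $p$ and $q$ are orthogonal projections, so
$\tr(pq)=\tr\big((qp)^{t}(qp)\big)$ is positive unless $qp=0$. But the tensor
with the $i$-th basis vector throughout the $i$-th row is fixed by $p$ and is
not killed by $q$.
\end{proof}

\begin{lemma}[Cramer's rule]\label{cramer}
There are matrices $y\in M_n(P)$ and $\alpha\in GL_n(k)$ such that
$xy=d\cdot1$ and $yx=d\cdot\alpha$.
\end{lemma}

\begin{proof}
Write $w=\sum_l v_l\ot w_l$, and put
$y_{li}=(-1)^{i-1}(f_1\cdots\widehat{f_i}\cdots f_n)(w_l)$. For any comodule map
$h$ from $V$ to an $R$-commutative algebra containing $P$, we have
\begin{equation}\label{expand}
\sum_l h(v_l)y_{li}=(-1)^{i-1}D(h,f_1,\dots,\widehat{f_i},\dots,f_n).
\end{equation}
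Taking $h=f_j$ gives $xy=d\cdot1$.

Now let $h$ be the inclusion of $V$ into $\Sym(V\oplus A)=\Sym(V)\ot P$. Since
$\Lambda^{n+1}V=0$, the alternating sum of the products of $h,f_1,\dots,f_n$ in
all possible orders is zero. Evaluating it on $w\ot v_j$ and using
(\ref{expand}), we get
$$
d\,v_j=\sum_i(-1)^{i-1}D(h,f_1,\dots,\widehat{f_i},\dots,f_n)\,x_{ij}
=\sum_l v_l\,(yx)_{lj}.
$$
On the other hand, $\beta(d\ot v)=\alpha(v)\ot d$ for some $\alpha\in GL(V)$,
so $d\,v_j=\sum_l v_l\,\alpha_{lj}d$. Compare the coefficients of $v_l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
Let $V$ run over the isomorphism classes of simple comodules. Each $d_V$ spans
a one-dimensional subcomodule of $P$, so the $d_V$ commute up to nonzero
scalars. The sum of the $A_V$ is direct and $d_V\in\Sym(A_V)$. Hence, by
(\ref{sym}) and Lemma \ref{nonnil}, every monomial in the $d_V$ is nonzero.

The coaction sends $d_V$ to $d_V\ot g_V$ for a grouplike element $g_V\in A$.
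The element $z_V=d_V\gamma(g_V^{-1})$ is coinvariant, hence central. Up to a
nonzero scalar, $\gamma(g_V^{-1})$ is the determinant attached to the comodule
$kg_V^{-1}$, so no product of the $z_V$ vanishes. Inverting all the $z_V$
therefore gives a nonzero $R$-commutative comodule algebra $B$.

In $B$ each $d_V$ is invertible, so $\gamma:A\to B$ is convolution invertible
on each $A_V$ by Lemma \ref{cramer}. We conclude as in [T]. If $C$ is a
finite-dimensional subcoalgebra and $C_0$ is the sum of its simple
subcoalgebras, then the surjection $\Hom(C,B)\to\Hom(C_0,B)$ has nilpotent
kernel $\mathrm{rad}(C^*)\ot B$. So $\gamma$ is invertible on every such $C$,
and hence on $A$.
\end{proof}

\subsection{The Cocycle}

\begin{prop}\label{generic}
The form $R$ is trivialized by a Hopf $2$-cocycle with values in some nonzero
commutative $k$-algebra $L$.
\end{prop}

\begin{proof}
Take $B$ and $\gamma$ as in Proposition \ref{frame}. Let $\rho$ be the coaction
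of $B$, and let $L\subset B$ be the central subalgebra of coinvariants.
Dividing $\gamma$ by the unit $\gamma(1)\in L$, we may assume that
$\gamma(1)=1$. Define an invertible element $F\in\Hom(A\ot A,B)$ by
\begin{equation}\label{F}
\gamma\circ m=F*\gamma^{(2)}.
\end{equation}
Both $\phi=\gamma\circ m$ and $\phi=\gamma^{(2)}$ are comodule maps, which
means that $\rho\circ\phi=(\phi\ot1)*(1\ot m)$ in $\Hom(A\ot A,B\ot A)$. The
factors $1\ot m$ cancel in the quotient, so $\rho\circ F=F\ot1$. Thus $F$ and
$F^{-1}$ take values in $L$.

Clearly $F(a,1)=F(1,a)=\eps(a)$. Expanding $\gamma((ab)c)=\gamma(a(bc))$ by
(\ref{F}), and using that $L$ is central, we obtain
$$
F_{12,3}*F_{12}*\gamma^{(3)}=F_{1,23}*F_{23}*\gamma^{(3)},
$$
which gives (\ref{coc}). Finally, $R$-commutativity says that
$\gamma^{(2)}_{21}*R=\gamma^{(2)}$, so by (\ref{rm}),
$$
R*F*\gamma^{(2)}=R*(\gamma\circ m)=(\gamma\circ m_{21})*R
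=F_{21}*\gamma^{(2)}_{21}*R=F_{21}*\gamma^{(2)}.
$$
Hence $R*F=F_{21}$.
\end{proof}

\begin{example}
Let $A$ be the group algebra of an abelian group, and let $R$ be an
alternating bicharacter. Then $B$ is the quantum torus with relations
$\gamma(a)\gamma(b)=R(a,b)\gamma(b)\gamma(a)$, and
$F(a,b)=\gamma(ab)\gamma(b)^{-1}\gamma(a)^{-1}$.
\end{example}

\subsection{Proof of Proposition \ref{key}}

For a commutative $k$-algebra $L$, let $X(L)$ be the set of $L$-valued cocycles
trivializing $R$. It is defined by polynomial equations in the values of $F$
and $F^{-1}$ on a basis, so $X$ is an affine $k$-scheme. It is nonempty by
Proposition \ref{generic}, and we need a $k$-point. If $A$ is
finite-dimensional, Hilbert's Nullstellensatz finishes the proof. In general we
use the gauge group $U$. It is likewise an affine group scheme, and it acts on
$X$ by (\ref{rm}).

Let $\kappa=\max(\aleph_0,\dim A)$, so that $\cO(X)$ and $\cO(U)$ have
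dimension $\le\kappa$. Fix an algebraically closed field $K\supset k$ with
$|K|>\kappa$. Over $K$ the Nullstellensatz takes the following form.

\medskip\noindent
(N) {\em A nonzero commutative $K$-algebra of dimension $\le\kappa$ has a
homomorphism to $K$.}
\medskip

\noindent
Indeed, a residue field other than $K$ would contain a transcendental element
$t$, and with it the $|K|$ linearly independent elements $(t-\lambda)^{-1}$,
$\lambda\in K$.

\begin{lemma}\label{trans}
The group $U(K)$ acts transitively on $X(K)$.
\end{lemma}

\begin{proof}
Let $F,F'\in X(K)$. The associative product $\mu=F'^{-1}*m*F$ on $K\ot A$ is
commutative, since $\mu_{21}=F'^{-1}*R^{-1}*m_{21}*R*F=\mu$. By (N) it has a
character $g$. Thus $g(1)=1$ and
$$
g^{(2)}*F^{-1}=F'^{-1}*(g\circ m).
$$
Evaluating on $\sum a_1\ot S(a_2)$ gives $g*q_F*(g\circ S)=q_{F'}$. So $g$ has a
right inverse, which is two-sided because $\Hom(A,K)$ is an inverse limit of
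finite-dimensional $K$-algebras. Therefore $g\in U(K)$ and $F'=g\cdot F$.
\end{proof}

Call $(H,Y)$ a {\em transitive pair} if $H\subset U$ is a closed subgroup
scheme and $Y\subset X$ is a nonempty closed $H$-stable subscheme, both defined
over $k$, and $H(K)$ is transitive on $Y(K)$. By Lemma \ref{trans}, $(U,X)$ is
such a pair.

A chain of nonempty closed subschemes of an affine scheme has nonempty
intersection, since the union of a chain of proper ideals is proper. Given a
chain of transitive pairs $(H_i,Y_i)$, apply this first to the $Y_i$, and then,
for $y,y'\in\bigcap Y_i(K)$, to the schemes $\{h\in(H_i)_K\mid hy=y'\}$.
Together with (N), this shows that $(\bigcap H_i,\bigcap Y_i)$ is a transitive
pair. By Zorn's lemma there is a minimal transitive pair, so the next lemma
completes the proof.

\begin{lemma}
If $(H,Y)$ is a minimal transitive pair, then $\cO(Y)=k$.
\end{lemma}

\begin{proof}
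We use two basic facts about linear algebraic groups: the image of a
homomorphism is closed, and an orbit is open in its closure
[Sp, 2.2.5 and 2.3.3].

Let $W\subset\cO(Y)$ be a finite-dimensional $H$-submodule. Let $Z\subset W^*$
be the spectrum of the subalgebra generated by $W$, and let $\pi:Y\to Z$ be the
resulting equivariant map. By (N), an element of $K\ot\cO(Y)$ vanishing on
$Y(K)$ is nilpotent, so $\pi(Y(K))$ is dense in $Z(K)$.

Write $H$ as the inverse limit of its finite type quotients $H'$ through which
it acts on $W$. By (N), an element of $GL(W^*)(K)$ lifts to $H(K)$ if and only
if it lifts to every $H'(K)$. So the image of $H(K)$ is an intersection of
closed subgroups, and is closed. Its orbit $\pi(Y(K))$ is therefore open in
$Z(K)$.

Since $Z$ is of finite type over the algebraically closed field $k$, the set
$Z(k)$ is dense in $Z(K)$. Hence there is a point $z\in Z(k)\cap\pi(Y(K))$. The
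stabilizer of $z$ in $H$ and the fiber $\pi^{-1}(z)$ form a transitive pair. By
minimality $\pi^{-1}(z)=Y$ as schemes, which means that $W$ consists of
constants. As $\cO(Y)$ is the union of such submodules $W$, we get $\cO(Y)=k$.
\end{proof}

Thus $X$ has a $k$-point. This proves Proposition \ref{key}, and with it
Theorem \ref{main}. \qed

\end{document}
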